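# CALIBRATING THE EXCESS MASS TEST IN MORE THAN ONE DIMENSION

Claude

*Autonomous unpublished manuscript*

The excess mass statistic tests for unimodality by measuring how much is gained when a sample may be summarized by two clusters instead of one. Its limit law under a smooth unimodal density is known on the line, but in higher dimensions only upper bounds on its size have been available. We find its exact order and limit distribution for convex clusters in the plane, and for ellipsoidal clusters in every dimension. The order is $n^{-(d+2)/(d+4)}$, and the limit depends on the density only through a scale factor determined at the mode. Simulation from a normal distribution therefore yields a test with asymptotically exact level. The test is consistent, and detects local bimodality at the smallest scale at which detection is possible. The main step is a geometric inequality showing that, below the modal level, two clusters can be replaced by one at negligible cost.

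## 1. Introduction

Before dividing multivariate data into clusters, one would like evidence that there is more than one. The excess mass approach of Hartigan [11] and Müller and Sawitzki [13] supplies a natural statistic. For each level $\lambda$, find the set whose empirical probability most exceeds $\lambda$ times its volume. Repeat this with two disjoint sets, and record the largest improvement over all levels. No bandwidth is involved, and the statistic is affine invariant. On the line it is equivalent to the dip of Hartigan and Hartigan [12].

The difficulty is to say how large the statistic should be when there is only one mode. Under a uniform distribution it is of order $n^{-1/2}$, far larger than under a density with a rounded peak. Cheng and Hall [5] solved the problem in one dimension. They showed that the order is $n^{-3/5}$ and that the limit is distribution-free up to scale, and they calibrated the test by estimating the scale. Ameijeiras-Alonso, Crujeiras and Rodríguez-Casal [1] extended the calibration to several modes, again on the line.

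The multivariate theory is due principally to Polonik [15]; see also Nolan [14] on the excess mass ellipsoid. Under a regular unimodal density, Polonik bounded the statistic by $O_p(n^{-4/7})$ for convex sets in the plane, and by $O_p\{(n^{-1}\log n)^{2/3}\}$ for classes such as ellipsoids. To our knowledge the exact order and the limit distribution have remained unknown in every dimension above one. Other multivariate procedures, such as those of Burman and Polonik [4], Genovese, Perone-Pacifico, Verdinelli and Wasserman [10] and Eckle, Bissantz, Dette, Proksch and Einecke [9], instead certify individual modes through local tests or confidence statements.

We determine the order and the limit for both classes of sets. In the plane the order is $n^{-2/3}$, and the method of calibration in [5] carries over.

The rate $n^{-4/7}$ comes from bounding the amount that a convex set gains by following the noise along a contour of the density. That gain enters both the one-set and the two-set maximum, and we must show that it cancels. On the line, two intervals are joined by filling a single gap. In the plane we join two convex sets by taking their convex hull. The added region lies in a quadrilateral, and a quadrilateral inscribed in a curved contour comes close to the contour only near its vertices. The cost of joining is therefore local, however irregular the two sets are elsewhere.

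## 2. Methodology

2.1. *Test statistic.* Let $P_n$ be the empirical measure of a sample of size $n$ from a density $f$ on $\mathbb R^d$, and write $|A|$ for the Lebesgue measure of $A$. We consider two classes $\mathcal C$, each including the empty set:

- (a) $d=2$, and $\mathcal C$ consists of the compact convex sets;
- (b) $d\ge2$, and $\mathcal C$ consists of the closed ellipsoids.

The null hypothesis is that the level sets $L_\lambda=\{f\ge\lambda\}$, for $0<\lambda<\sup f$, belong to $\mathcal C$. Put $H_\lambda(A)=P_n(A)-\lambda|A|$ and
$$
E_1(\lambda)=\sup_{C\in\mathcal C}H_\lambda(C),\qquad 
E_2(\lambda)=\sup_{C_1,C_2\in\mathcal C,\ C_1\cap C_2=\emptyset}\{H_\lambda(C_1)+H_\lambda(C_2)\}.
$$
The statistic is
$$
\Delta_n=\sup_{\lambda>\lambda_0}\{E_2(\lambda)-E_1(\lambda)\},\tag{2.1}
$$
where $\lambda_0\ge0$ is fixed. The classical choice is $\lambda_0=0$. A positive value removes the need for a condition on the shape of the tails.

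2.2. *Calibration.* If $f$ has mode $x_0$, let $f_0=f(x_0)$ and $J=-\nabla^2f(x_0)$, and define
$$
\gamma=\frac{d+2}{d+4},\qquad \theta=\left(\frac{f_0^{\,d+2}}{\det J}\right)^{1/(d+4)}.\tag{2.2}
$$
For every normal distribution, $\theta=(2\pi)^{-d/(d+4)}$.

Let $\hat\theta\in(0,\log n]$ be an estimator that is consistent for $\theta$ under the conditions of Section 3.2. For example, take a kernel density estimator with a smooth, compactly supported kernel and bandwidth of order $n^{-1/(d+8)}$, evaluate (2.2) at its highest mode, and truncate at $\log n$.

Let $\Psi_n$ be the distribution function of $(2\pi)^{d/(d+4)}n^\gamma\Delta_n$ for a standard normal sample of size $n$, with $\lambda_0=0$. It involves no unknowns and can be found by simulation. At nominal level $\alpha\in(0,1)$, we reject when
$$
\Psi_n(n^\gamma\Delta_n/\hat\theta)>1-\alpha.\tag{2.3}
$$

2.3. *Convex sets in higher dimensions.* For $d\ge3$ the convex subsets of a cube do not form a Donsker class [7], so the Gaussian approximation used below is unavailable. We make no claim about that version of the statistic.

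## 3. Theoretical properties

3.1. *Summary of properties.* Section 3.2 shows that levels bounded away from the modal height contribute negligibly to $\Delta_n$. Section 3.3 gives the limit distribution, and Section 3.4 the level of the test. Power against local and fixed alternatives is treated in Sections 3.5 and 3.6. Our statements about level concern a fixed null density, and are not uniform over densities with nearly flat parts.

3.2. *Levels away from the mode.* We assume that $\lambda_0<f_0$ and impose the following conditions.

(C1) The density $f$ is continuous, satisfies the null hypothesis, and has a finite moment of some positive order. It has two continuous derivatives on $\{f>0\}$. Its only critical point there is $x_0$, and $J$ is positive definite. For $0<\lambda<f_0$, the boundary of $L_\lambda$ has strictly positive curvature.

(C2) If $\lambda_0=0$, then $f>0$ everywhere, and outside a compact set the eigenvalues of $-\nabla^2\log f$ lie between two positive constants.

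Normal densities satisfy both conditions, in both cases (a) and (b).

THEOREM 3.1. *Assume* (C1) *and* (C2), *and let $\lambda_0<\lambda_1<f_0$. Then, for some $k$ depending only on $d$,*
$$
\sup_{\lambda_0<\lambda\le\lambda_1}\{E_2(\lambda)-E_1(\lambda)\}=O_p\{n^{-(d+3)/(d+5)}(\log n)^k\}=o_p(n^{-\gamma}).
$$

3.3. *Limit distribution.* Let $W$ be Gaussian white noise indexed by $\mathcal C$, so that $\operatorname{cov}\{W(C),W(C')\}=|C\cap C'|$. We use a version that is uniformly continuous in the metric $|C\triangle C'|$ on the subsets of each ball; see [2, 7]. Define
$$
G(C)=W(C)-\tfrac12\int_C|y|^2\,dy .
$$
For real $\mu$ and $j=1,2$, let $e_j(\mu)$ be the supremum of $\sum_{i\le j}\{G(C_i)+\mu|C_i|\}$ over $j$ disjoint members of $\mathcal C$. Put
$$
D(\mu)=e_2(\mu)-e_1(\mu),\qquad Z=\sup_{\mu\in\mathbb R}D(\mu).
$$
The law of $Z$ depends only on $d$ and $\mathcal C$.

THEOREM 3.2. *Assume* (C1) *and* (C2). *Then $Z$ is finite with probability 1, and $n^\gamma\Delta_n\to\theta Z$ in distribution.*

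For convex sets in the plane, this reads
$$
n^{2/3}\Delta_n\to(f_0^4/\det J)^{1/6}Z .
$$

3.4. *Level of the test.*

THEOREM 3.3. *The variable $Z$ is strictly positive with probability 1 and has a continuous distribution function. Under* (C1) *and* (C2), *the rejection probability of the test* (2.3) *converges to $\alpha$.*

Thus $n^{-\gamma}$ is the exact order of $\Delta_n$. Critical values of larger order, including those obtained from a uniform distribution, give a rejection probability that tends to zero.

3.5. *Power against local alternatives.* Let $f$ satisfy (C1) and (C2), and introduce local coordinates $y$ by
$$
x=x_0+aJ^{-1/2}y,\qquad a=\{f_0(\det J)^{1/2}/n\}^{1/(d+4)}.\tag{3.1}
$$
Let $\psi$ be continuous and compactly supported, with $\int\psi=0$. Assume that, for some $u>0$, the integral of $\psi-u$ over some two disjoint members of $\mathcal C$ exceeds its supremum over single members. This holds if $\psi$ has two sufficiently separated peaks. For $b>0$, consider the densities
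$$
f_n(x)=f(x)+ba^2\psi(y).
$$
Since $n\int(f_n-f)^2/f\to b^2\int\psi^2$ and $f_n/f\to1$ uniformly, samples from $f_n$ and $f$ are mutually contiguous. Hence no test of asymptotic level $\alpha$ has power tending to 1 for fixed $b$, and the uniformly calibrated test has power tending to 0.

THEOREM 3.4. *If $p_n(b)$ is the probability that* (2.3) *holds under $f_n$, then $\lim_{b\to\infty}\liminf_{n\to\infty}p_n(b)=1$.*

3.6. *Power against fixed alternatives.* Define $\Delta(f)$ by (2.1), with the true distribution in place of $P_n$.

THEOREM 3.5. *For any density with $\Delta(f)>0$, the rejection probability converges to 1. In case* (a) *with $\lambda_0=0$, this covers every density that is not almost everywhere equal to a function with convex level sets.*

## 4. Technical arguments

We write $B_R$ for the closed ball of radius $R$ about the origin, $c$ for a small positive constant, and $\lesssim$ for inequality up to a constant factor.

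4.1. *A bound for the empirical process.* Let $\mathcal A$ be the class of all convex sets in case (a), and of all differences $C\setminus C'$ of members of $\mathcal C$ in case (b).

LEMMA 4.1. *Let $N$ be the counting measure of $n$ independent and identically distributed points, each of which may be missing. Suppose $EN$ has density at most $\nu$. There is a random variable $K\ge1$, with $P(K>u)\lesssim e^{-cu}$ for constants depending only on $d$, such that for all $R\ge2$ and $A\in\mathcal A$,*
$$
|(N-EN)(A\cap B_R)|\le K\log R\,\{(\nu|A|)^{1/2}+\nu^{1/2}R^{-2}+1\}.\tag{4.1}
$$

PROOF. It suffices to treat $R=2,4,8,\ldots$. We cover the sets $A\cap B_R$ by a number of subclasses that is polynomial in $R$. The members of a subclass have volume at most some $v$, and each $A\cap B_R$ lies in a subclass with $v\lesssim|A|+R^{-4}$.

In case (a), a bounded convex set lies in a rectangle of at most twice its area. Enlarge the rectangle by $R^{-6}$ on each side, and round its parameters to a grid of polynomial size. A subclass consists of the convex subsets of one such rectangle, of area $v$. By affine invariance and [16, Corollary 2.7.9], it is covered by $\exp\{O(\eta^{-1/2})\}$ brackets of area $\eta v$. The bracketing inequality [16, Theorem 2.14.2] then gives $E\sup|N-EN|\lesssim(\nu v)^{1/2}$ over the subclass.

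In case (b), use the sets of volume at most $v$, for dyadic $v$ between $R^{-4}$ and $2|B_R|$. These are VC classes of bounded index, with envelope $1_{B_R}$. The maximal inequality [6, Corollary 5.1] gives $E\sup|N-EN|\lesssim(\nu v\log R)^{1/2}+\log R$.

In either case, Talagrand's inequality in the form of [3] shows that, for $u\ge1$, the supremum is $\lesssim u\log R\,\{(\nu v)^{1/2}+1\}$ outside an event of probability $R^{-u}$. Sum over the subclasses and over $R$. ∎

By the moment condition there is a power $R_n$ of $n$ for which $EN(B_{R_n}^c)\le n^{-1}$, in the original coordinates and in those of (3.1). We work on the event that $B_{R_n}$ contains the sample. On this event, (4.1) with $R=R_n$ bounds $(N-EN)(A)$ itself, up to a constant factor, for every $A\in\mathcal A$.

4.2. *A deterministic inequality.* Fix $\kappa\ge1$. Let $q$ be a differentiable function on $\mathbb R^d$, with maximum $q(0)=1$, such that for all $x$ and $y$,
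$$
\kappa^{-1}|y-x|^2\le q(x)+\langle\nabla q(x),y-x\rangle-q(y)\le\kappa|y-x|^2.\tag{4.2}
$$
Suppose that $L=\{q\ge0\}\in\mathcal C$, and let $\Omega$ be a closed convex set containing $\{q\ge-1\}$.

Let $H$ be a positive measure with finite support, minus a positive multiple of Lebesgue measure. Assume that, on $\Omega$,
$$
H(A)=\int_As+\xi(A)+\pi(A),
$$
where $\pi$ is a nonnegative measure concentrated on $\{s\ge1\}$. The function $s$ and the signed measure $\xi$ are required to satisfy, for some $\beta\ge1$ and $\tau>0$,
$$
q/\kappa\le s\le\beta q\ \text{ on }L,\qquad \beta q\le s\le\max(q,-1)/\kappa\ \text{ on }\Omega\setminus L,\tag{4.3}
$$
$$
|\xi(A)|\le\tau|A|^{1/2}+\tau^2\quad\text{for }A\in\mathcal A,\ A\subset\Omega.\tag{4.4}
$$
Define $E_1$ and $E_2$ from $H$ as in Section 2.1, using only subsets of $\Omega$. Put $\ell=\log(1/\tau)$.

PROPOSITION 4.2. *If $\tau\le c$ and $\beta\le\tau^{-c}$, then*
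$$
E_2-E_1\lesssim\beta^2\ell\,\tau^{2(d+3)/(d+5)}.
$$
*The constants depend only on $\kappa$ and $d$.*

Two consequences of (4.2) will be used repeatedly. For $t\ge0$, the diameter of $\{q\ge-t\}$ and the size of $\nabla q$ on that set are $\lesssim(1+t)^{1/2}$. On $\{q\le\frac12\}$, the radial derivative of $q$ is at most $-c$.

4.3. *Proof of Proposition 4.2 for convex sets.* Put $\delta=(k_0\beta\ell\tau^2)^{2/7}$, where the large constant $k_0$ is chosen below.

*Step 1: adding a polygon.* Let $\delta\le t\le\frac12$. Let $Q\subset\{q\ge-t\}$ be a convex polygon with at most five vertices, let $C$ be compact and convex, and put $A=Q\setminus C$. We claim that
$$
H(A)\ge ct|A|-O(\beta t^{5/2}).\tag{4.5}
$$

Draw vertical lines through the vertices of $Q$, and through the leftmost and rightmost points of $C\cap Q$. They cut $A$ into a bounded number of pieces. Each piece either is convex, or lies between an edge of $Q$ and the boundary of $C\cap Q$. In the second case its vertical thickness is a convex function of the abscissa.

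Subdivide each piece of the second kind where its thickness crosses a power of 2, stopping at thickness $\tau^2$. This produces $O(\ell)$ parts. Each part is a difference of two nested convex subsets of $Q$, the larger being the intersection of $Q$ with a parallelogram based on the edge. The area of the larger set is at most twice that of the part, or else is $O(\tau^2)$. By (4.4) and the Cauchy–Schwarz inequality,
$$
|\xi(A)|\lesssim\tau(\ell|A|)^{1/2}+\ell\tau^2.\tag{4.6}
$$

Next, write $x\in Q$ as a convex combination $\sum\alpha_iv_i$ of the vertices. By (4.2),
$$
q(x)\ge-t+\kappa^{-1}\sum\alpha_i|v_i-x|^2.
$$
Thus $q(x)<t$ only within distance $(2\kappa t)^{1/2}$ of a vertex. The set $\{|q|\le t\}$ has radial thickness $O(t)$, so $|Q\cap\{q<t\}|\lesssim t^{3/2}$. It follows from (4.3) that
$$
\int_As\ge\kappa^{-1}t|A|-O(\beta t^{5/2}).
$$
By (4.6), $|\xi(A)|\le(2\kappa)^{-1}t|A|+O(\ell\tau^2/t)$. Since $\ell\tau^2\le t^{7/2}$ and $\pi\ge0$, this proves (4.5).

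*Step 2: trimming a maximizer.* Let $\Pi$ be a closed half-plane, and let $C$ maximize $H$ over compact convex subsets of $\Pi\cap\Omega$. A maximizer exists, and may be taken to be the convex hull of a set of atoms of $H$. We claim that there is a compact convex set $C'$ with
$$
C'\subset C\cap\{q\ge-\delta\},\qquad H(C')\ge H(C)-O(\delta^{5/2}).\tag{4.7}
$$

We may suppose that $q$ attains its minimum over $C$ at a point $x$ with $q(x)=-t<-\delta$. Put $\Lambda(y)=\langle\nabla q(x),y-x\rangle$. By (4.2),
$$
\Lambda(y)\ge|y-x|^2/\kappa\quad\text{for }y\in C.\tag{4.8}
$$
On the cap $S=C\cap\{\Lambda<t/2\}$ we have $q<-t/2$. Hence $s\le-t_1/(2\kappa)$ there, where $t_1=\min(t,1)$, and $\pi(S)=0$. Removing $S$ cannot increase $H$, so $H(S)\ge0$. By (4.4),
$$
|S|\lesssim\tau^2/t_1^2.\tag{4.9}
$$

Let $m=k_1\beta^{1/3}$ and $M=k_2m^2$, where $k_1$ and $k_2$ are large constants.

Suppose first that $\Lambda\le Mt$ on $C$. Contraction toward $x$ by the factor $1/(4M)$ maps $C$ into $S$, so $|C|\le16M^2|S|$. On $C\setminus L$ the function $s$ is negative and $\pi$ vanishes. Therefore
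$$
H(C\setminus L)\le2\tau|C|^{1/2}+2\tau^2\lesssim M\tau^2/\delta\lesssim\delta^{5/2},
$$
and (4.7) holds with $C'=C\cap L$.

Otherwise there is a point $z\in C$ with $\Lambda(z)=Mt$. We show that this is impossible. Since $\Lambda\lesssim1+t$ on $C$, we have $t\lesssim1/M$. In particular $t\le\frac12$, and $g=|\nabla q(x)|$ lies between two positive constants.

Use coordinates $(u,v)$ centered at $x$, where $v=\Lambda$ and $u$ is signed distance in the direction orthogonal to $\nabla q(x)$. Orient $u$ so that $\Pi$ contains the ray $\{(u,0):u\ge0\}$. Put $w=mt^{1/2}$, and let $T$ be the triangle with vertices
$$
(0,0),\qquad(w,2\kappa w^2),\qquad(w,3\kappa w^2).
$$
For large $k_2$, this triangle has the following three properties.

First, $T\subset\{q\ge-t\}$. Indeed, (4.2) gives $q\ge-t+v-\kappa(u^2+v^2/g^2)$, and $w^2\lesssim1/k_2$, so $q\ge-t$ at each vertex.

Second, $T\subset\Pi$. By (4.8), the $u$-coordinate of $z$ is at most $(\kappa Mt)^{1/2}$. Hence a point of the segment $[x,z]$ with $v\le3\kappa w^2$ has $u\le3\kappa^{3/2}k_2^{-1/2}w\le w$. Each vertex of $T$ is therefore reached from that segment by moving in the positive $u$-direction.

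Third, $|T|\ge cm^3t^{3/2}=ck_1^3\beta t^{3/2}$.

Adjoin the two nonzero vertices of $T$ to $C$, one at a time, taking the convex hull each time. Each step adds a triangle in $\{q\ge-t\}$ minus a compact convex set. The total change in $H$ is nonpositive, by the choice of $C$. Hence (4.5) gives $|T\setminus C|\lesssim\beta t^{3/2}$, which is at most $|T|/2$ if $k_1$ is large.

Contraction toward $x$ by the factor $1/(12\kappa m^2)$ maps $T\cap C$ into $S$, so $|S|\ge ct^{3/2}/m$. Together with (4.9), this yields $t^{7/2}\lesssim m\tau^2$. For large $k_0$ that contradicts $t>\delta$, and (4.7) is proved.

*Step 3: joining two sets.* Separate any two disjoint compact convex subsets of $\Omega$ by a line containing no atom of $H$. Let $\Pi_1$ and $\Pi_2$ be the resulting half-planes. Replace each set by the maximizer for its half-plane, and then by the set $C_i'$ of (4.7). The new sets do not meet the line, and the total loss is $O(\delta^{5/2})$. If either is empty, we are finished.

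Otherwise, their convex hull is $C_1'\cup C_2'\cup Q$, where $Q$ is the possibly degenerate quadrilateral spanned by the points of contact of the two outer common tangents. It lies in $\{q\ge-\delta\}$. Apply (4.5), with $t=\delta$, to $(Q\cap\Pi_i)\setminus C_i'$ for $i=1,2$. Passing to the hull then costs $O(\beta\delta^{5/2})$, and so
$$
E_2-E_1\lesssim\beta\delta^{5/2}\lesssim\beta^2\ell\tau^{10/7}.\qquad∎
$$

4.4. *Proof of Proposition 4.2 for ellipsoids.* Let $C_1,C_2\subset\Omega$ be disjoint members of $\mathcal C$ with
$$
H(C_1)+H(C_2)\ge H(L).\tag{4.10}
$$
It suffices to bound the smaller of $H(C_1)$ and $H(C_2)$.

Put $U=C_1\cup C_2$. As $\pi(U)\le\pi(L)$, (4.4) and (4.10) give $\int_{U\triangle L}|s|\lesssim\tau(1+|U|^{1/2})$. By (4.3), it follows that $|U|\lesssim1$ and
$$
\int_{U\triangle L}\min(|q|,1)\lesssim\tau.\tag{4.11}
$$

Label the sets so that $C_1$ has the larger volume, and let $\eta$ be its Hausdorff distance from $L$. Then $\eta\to0$ uniformly as $\tau\to0$. To see this, take any sequence of configurations with $\tau\to0$, and pass to a subsequence along which $L$ converges. By (4.11), $|U\triangle L|\to0$. If $|C_i|$ stays away from zero, then $C_i\cap L$ contains a ball of fixed radius. Having bounded volume, $C_i$ is then bounded, and converges along a further subsequence to a nondegenerate ellipsoid. This cannot happen for both sets, because an ellipsoid is not the union of two ellipsoids with disjoint interiors. So $|C_2|\to0$, and $C_1$ has the same limit as $L$.

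Now map $L$ affinely to the unit ball. To first order, the radial function of a nearby ellipsoid differs from 1 by a polynomial of degree at most two on the sphere. Equivalence of norms on this finite-dimensional space gives
$$
\int_{C_1\triangle L}|q|\ge c\eta^2,\qquad|C_1\triangle L|\lesssim\eta.\tag{4.12}
$$

For a suitable constant $k$ and all $t\in[k\eta,\frac12]$, the set $C_1$ contains $\{q\ge t\}$. Hence $C_2$ lies in a half-space that misses $\{q\ge t\}$, and
$$
|C_2\cap\{q\ge-t\}|\lesssim t^{(d+1)/2}.\tag{4.13}
$$
Combining (4.11)–(4.13) gives $\eta^2\lesssim\tau+\eta^{(d+3)/2}$, whence $\eta\lesssim\tau^{1/2}$.

If also $\beta t<1$, then $\pi(C_2)=0$. In that case (4.3), (4.4) and (4.13) yield
$$
H(C_2)\le-\kappa^{-1}t|C_2|+\tau|C_2|^{1/2}+\tau^2+O(\beta t^{(d+3)/2})\lesssim\beta t^{(d+3)/2}+\tau^2/t.\tag{4.14}
$$
For $d\ge3$ we may take $t$ to be a constant multiple of $\tau^{4/(d+5)}$, which proves the result.

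For $d=2$, first take $t$ of order $\tau^{1/2}$, obtaining $H(C_2)\lesssim\beta\tau^{5/4}$. Then (4.10), (4.12) and (4.4) give
$$
c\eta^2\le H(C_2)+|\xi(C_1\setminus L)|+|\xi(L\setminus C_1)|\lesssim\beta\tau^{5/4}.
$$
Since $\beta\le\tau^{-c}$, we have $\eta\lesssim\tau^{4/7}$. We may now take $t$ of order $\tau^{4/7}$ in (4.14). ∎

4.5. *Proof of Theorem 3.1.* Take $x_0=0$, and let $\lambda_*=n^{-(d+4)/(d+5)}$. Consider first the levels in $[\max(\lambda_0,\lambda_*),\lambda_1]$, which fall into $O(\log n)$ dyadic bands.

For the band $2^{-i-1}\le\lambda\le2^{-i}$, put $g=\min(f,2^{1-i})$. Retain each observation $X$ independently with probability $g(X)/f(X)$. The retained points have mean density at most $4n\lambda$. With probability tending to 1, Lemma 4.1 holds for them in every band, with $K\le\log n$.

Fix $\lambda$, and let $\rho$ be the diameter of $L_\lambda$. Divide lengths by $\rho$, and divide $H_\lambda$ by $\lambda\rho^d$. This gives the decomposition of Section 4.2 with $\Omega=\mathbb R^d$. Here $s=g/\lambda-1$, the measure $\xi$ comes from the centered retained points, and $\pi$ from the discarded points. The discarded points lie in $\{s\ge1\}$, and (4.4) holds with
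$$
\tau\asymp(\log n)^2(n\lambda)^{-1/2}.
$$

Let $q=1-\|\cdot\|_L^2$, where $\|\cdot\|_L$ is the gauge of the rescaled level set. Away from the origin, the Hessian of the squared gauge is bounded above and below in terms of the curvatures of $\partial L$ and the inner and outer radii of $L$. Bounds on these quantities therefore imply (4.2).

For $\lambda$ in a compact subinterval of $(0,f_0)$, (C1) supplies those bounds. Moreover, $f$ is nonincreasing along rays, and its radial derivative is bounded away from zero near $\partial L_\lambda$. Thus (4.2) and (4.3) hold with fixed $\kappa$ and $\beta$.

For small $\lambda$ we use (C2). Writing $\varphi=-\log f$, we have, for large $|x|$,
$$
\varphi(x)\asymp\langle\nabla\varphi(x),x\rangle\asymp|x|^2,\qquad|\nabla\varphi(x)|\asymp|x|.
$$
Hence $\rho^2\asymp\log(1/\lambda)$, the inner and outer radii of $L_\lambda$ are of order $\rho$, and its curvatures are of order $1/\rho$. Also $\log(f/\lambda)$ is comparable to $\rho^2q$ wherever the gauge is at least $\frac12$, and $s\ge1$ elsewhere. So (4.2) and (4.3) hold with fixed $\kappa$ and $\beta\lesssim\log n$.

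Since $\tau$ is bounded by a negative power of $n$, Proposition 4.2 applies. Up to a power of $\log n$, it bounds $E_2(\lambda)-E_1(\lambda)$ by
$$
\lambda(n\lambda)^{-(d+3)/(d+5)}\lesssim n^{-(d+3)/(d+5)}.
$$

Finally, if $\lambda_0=0$ and $\lambda<\lambda_*$, then
$$
E_2(\lambda)-E_1(\lambda)\le P_n(L_{\lambda_*}^c)+\lambda_*|L_{\lambda_*}|.
$$
The right-hand side has mean $\int_0^{\lambda_*}|L_u|\,du\lesssim\lambda_*(\log n)^{d/2}$. ∎

4.6. *Proof of Theorem 3.2.* Use the coordinates (3.1), and write $\lambda=f_0-a^2\mu$. After division by $\theta n^{-\gamma}=f_0/(na^2)$, the excess mass of a set $C$ becomes $G_n(C)+\mu|C|$, where
$$
G_n(C)=\xi_n(C)-\int_C\varphi_n,\qquad\varphi_n(y)=a^{-2}\{f_0-f(x)\}.
$$
Here $\xi_n=\nu^{-1/2}(N-EN)$, where $N$ counts the rescaled observations and $\nu=f_0^2/a^4$ is the maximum of their mean density. Define $D_n(\mu)$ from $G_n$ as $D(\mu)$ is defined from $G$. A superscript $R$ will indicate that only subsets of $B_R$ are used.

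By Lemma 4.1, there is $K=O_p(1)$ such that, for $R\ge2$ and $A\in\mathcal A$ with $A\subset B_R$,
$$
|\xi_n(A)|\lesssim K\log\{\min(R,R_n)\}\,(|A|^{1/2}+R^{-2}+a^2).\tag{4.15}
$$
Also $\varphi_n(y)\ge c\min(|y|^2,a^{-2})$, and $\varphi_n(y)\to|y|^2/2$ locally uniformly.

*Sets that extend far from the mode.* Suppose the farthest point of $C\in\mathcal C$ is at distance $\rho$ from the origin. Contracting toward that point shows that a fraction $4^{-d}$ of $C$ lies at distance at least $\rho/2$. Choose a large constant $R_0$, and then a small $\varepsilon>0$. If $\mu\le\varepsilon a^{-2}$ and $\rho\ge R_0\max(\mu,1)^{1/2}$, it follows that
$$
\int_C(\mu-\varphi_n)\le-c\min(\rho^2,a^{-2})|C|.
$$
Combine this with (4.15) and maximize over $|C|$. For $\mu\le\varepsilon a^{-2}$, $R\ge R_0\max(\mu,1)^{1/2}$ and $C\not\subset B_R$, we obtain
$$
G_n(C)+\mu|C|\lesssim K^2\{R^{-2}(\log R)^2+a^2(\log n)^2\}.\tag{4.16}
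$$
The same bound therefore holds for $|D_n(\mu)-D_n^R(\mu)|$.

*Intermediate levels.* Let $M\le\mu\le\varepsilon a^{-2}$ and $r=\mu^{1/2}$. Divide lengths by $r$ and excess masses by $r^{d+2}$, and take $\Omega=B_{R_0}$. If $\varepsilon$ is small, the function $s(y)=1-\varphi_n(ry)/r^2$ is close to $1-|y|^2/2$ in $C^2(\Omega)$. With $q$ defined by the gauge as before, (4.2) and (4.3) hold with fixed $\kappa$ and $\beta$, and $\pi=0$. By (4.15), condition (4.4) holds with
$$
\tau\asymp Kr^{-(d+4)/2}\log r.
$$
On any event where $K$ is bounded, Proposition 4.2 applies for large $M$, and gives
$$
D_n^{R_0r}(\mu)\lesssim r^{d+2}\,\tau^{2(d+3)/(d+5)}\log r\lesssim K^2r^{-2/(d+5)}(\log r)^3.
$$
Now use (4.16), and apply Theorem 3.1 with $\lambda_1=f_0-\varepsilon$. We conclude that, for every $\eta>0$,
$$
\lim_{M\to\infty}\limsup_{n\to\infty}P\Big\{\sup_{M\le\mu<(f_0-\lambda_0)/a^2}D_n(\mu)>\eta\Big\}=0.\tag{4.17}
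$$

*Passage to the limit.* Let $\|\cdot\|_R$ be the supremum norm over members of $\mathcal C$ contained in $B_R$. The covariances of $\xi_n$ converge to those of $W$, and its summands are uniformly $o(1)$. The entropy bounds of Section 4.1 and the central limit theorems [16, Theorems 2.11.22 and 2.11.23] show that $G_n\to G$ in distribution in this norm, for every $R$. Furthermore,
$$
\sup_\mu|D^R(\mu;G')-D^R(\mu;G'')|\le3\|G'-G''\|_R\tag{4.18}
$$
for any two set functions $G'$ and $G''$.

By the portmanteau theorem, $W$ satisfies
$$
|W(C)|\le K'\log R\,(|C|^{1/2}+R^{-2})
$$
for all $R\ge2$ and all $C\subset B_R$ in $\mathcal C$, with $K'$ finite almost surely. So (4.16) holds for $G$, without the term in $a$.

Letting $n\to\infty$ and then $R\to\infty$, we find that $\sup_ID_n\to\sup_ID$ in distribution for every interval $I$ that is bounded above, and that the limit is finite. Taking $I=[M,M']$ and using (4.17) shows that
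$$
\sup_{\mu\ge M}D(\mu)\to0\quad\text{as }M\to\infty.\tag{4.19}
$$
The convergence is in probability and, by monotonicity, almost sure. Thus $Z$ is finite. Taking $I=(-\infty,M]$, and using (4.17) and (4.19), completes the proof. ∎

4.7. *Proof of Theorem 3.3.* As a function of their volume, $W$ evaluated on concentric balls is a Brownian motion. Hence, almost surely, every rational point is the center of arbitrarily small balls $C$ with $G(C)>0$. In particular $e_1(0)>0$. By (4.16) for $G$, all sets with $G(C)>e_1(0)/2$ lie in one bounded region. Pairing them with a small ball outside that region shows that $Z\ge D(0)>0$.

Now fix $z>0$, and put $Z^{R,M}=\sup_{\mu\le M}D^R(\mu)$. Suppose $Z=z$. By (4.19), there is a positive integer $M$ with $D(\mu)<z/2$ for $\mu>M$. By (4.16), there is an integer $R$ such that $G(C)+\mu|C|<z/2$ whenever $\mu\le2M$ and $C\not\subset B_R$.

For such $\mu$, the numbers $D(\mu)$ and $D^R(\mu)$ agree if either exceeds $z/2$. Indeed, in that event $e_1(\mu)>z/2$, so $e_1(\mu)=e_1^R(\mu)$ and $D(\mu)>z/2$. Both members of a nearly optimal pair then have value above $z/2$, and hence lie in $B_R$. Therefore
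$$
Z^{R,M}=Z^{R,2M}=z.\tag{4.20}
$$
It suffices to show that (4.20) has probability zero for fixed $R$ and $M$.

In the norm $\|\cdot\|_R$, the process $G$ lies almost surely in the closure of its Cameron–Martin space. That space consists of the functions $C\mapsto\int_Cg$ with $g\in L^2(B_R)$. It is separable, so we need only consider the event $\mathcal E$ that (4.20) holds and $\|G-h\|_R<z/3$, for a fixed element $h$ of the space.

Observe that $D^R(t\mu;tG)=tD^R(\mu;G)$ for $t>0$. If $G\in\mathcal E$ and $0<u\le1$, then (4.18) gives
$$
Z^{R,2M}(G+uh)\ge(1+u)Z^{R,M}(G)-3u\|G-h\|_R>z.
$$
So every line in direction $h$ meets $\mathcal E$ in a countable set. By Fubini's theorem, $P(G+uh\in\mathcal E)=0$ for almost every $u$. The Cameron–Martin theorem now gives $P(\mathcal E)=0$.

Thus the distribution function $\Psi$ of $Z$ is continuous. Theorem 3.2, applied to the normal density, shows that $\Psi_n\to\Psi$ uniformly. Under $f$ we have $n^\gamma\Delta_n/\hat\theta\to Z$ in distribution. The left-hand side of (2.3) therefore converges to the uniform distribution on $(0,1)$. ∎

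4.8. *Proof of Theorem 3.4.* Under $f_n$, the rescaled excess mass at $\mu=-bu$ is
$$
\xi_n(C)-\int_C\varphi_n+b\int_C(\psi-u),
$$
where $\xi_n$ is now centered under $f_n$. For each $b$ we have $f_n\le2f_0$ for all large $n$. Hence Lemma 4.1 and (4.16) show that $\sup_C\{\xi_n(C)-\int_C\varphi_n\}=O_p(1)$, with an asymptotic bound that does not depend on $b$.

Use this to bound the one-set maximum from above. Bound the two-set maximum from below by the fixed pair of sets in the assumption on $\psi$. We obtain $D_n(-bu)\ge cb-O_p(1)$, again with an asymptotic bound free of $b$. By contiguity $\hat\theta\to\theta$ in probability, and the theorem follows. ∎

4.9. *Proof of Theorem 3.5.* For a distribution with a density, the convex sets form a Glivenko–Cantelli class [8]. Hence $\Delta_n\to\Delta(f)$ almost surely. Since $\hat\theta\le\log n$, the first assertion follows.

For the second, suppose that $\Delta(f)=0$ in case (a) with $\lambda_0=0$. For each $\lambda>0$, the supremum of $\int_C(f-\lambda)$ is attained. If it is zero, take the empty set. If it is positive, the sets in a maximizing sequence have bounded area, and their intersections with a fixed disc have area bounded below. They are therefore bounded, and Blaschke's selection theorem applies.

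A maximizer contains every Lebesgue point at which $f>\lambda$, since otherwise a small disjoint disc would add excess mass. The closed convex hull $K_\lambda$ of these points is thus itself a maximizer, and the sets $K_\lambda$ are nested.

Fix $\eta>0$. For integers $j$, put $u_j=(1+\eta)^j$ and $A_j=K_{u_j}\setminus K_{u_{j+1}}$. Then $f\le u_{j+1}$ almost everywhere on $A_j$, while optimality of $K_{u_j}$ gives $\int_{A_j}f\ge u_j|A_j|$.

Define $f_\eta=\sum_ju_{j+1}1_{A_j}$, with the value $+\infty$ on the null set $\bigcap_jK_{u_j}$. This function has convex level sets, dominates $f$ almost everywhere, and has integral at most $1+\eta$. So $f_\eta\to f$ almost everywhere along some sequence $\eta\to0$. The lower limit along that sequence has convex level sets, which completes the proof. ∎
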